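\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amscd}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\Cart}{\mathsf{Cart}}
\newcommand{\GCart}{\mathsf{GCart}}
\newcommand{\Emb}{\mathsf{Emb}}
\newcommand{\Field}{\mathsf{Field}}
\newcommand{\Bord}{\mathsf{Bord}}
\newcommand{\EBord}{\mathsf{EBord}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
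\newcommand{\cT}{\mathcal{T}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bx}{\square}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{Geometric bordism categories via product neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grady and Pavlov characterized the symmetric monoidal $(\infty,d)$-category of bordisms with geometric fields by three axioms,
and showed that an explicit construction satisfies them.
We give a shorter proof, which treats the versions with and without isotopies together and applies to all of their fibered geometric sites.
It rests on one observation.
The embedded bordisms whose core has a neighborhood that stays fixed during the isotopy
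form a subpresheaf that is objectwise homotopy discrete and has the same sheafification as the whole.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note gives a new proof of the main result of Grady--Pavlov \cite[Theorems 1.0.4 and 1.0.6]{GP26},
which constructs and characterizes the domain of a geometric extended functorial field theory.
That result underlies their work on locality \cite{GP20} and the geometric cobordism hypothesis \cite{GP21},
as well as the computations of Kenig--Pavlov \cite{KP26}.

Bordisms carrying geometry go back to Segal \cite{Segal}.
Stolz--Teichner \cite{ST} and Ludewig--Stoffel \cite{LS} organize them in families and record the geometry on a neighborhood of the bordism.
Extended bordism categories were defined in the topological case by Lurie \cite{Lurie} and Calaque--Scheimbauer \cite{CS}.
Grady and Pavlov combine the two approaches; an earlier form of their axioms and existence theorem is in \cite{GP20}.
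For them, a bordism is a compact \emph{core} cut out of an ambient manifold,
and a morphism of bordisms enlarges the ambient manifold without changing the core.

The substance of the theorem concerns bordisms embedded in a fixed family of manifolds.
These form a preorder of neighborhoods of cores, and one has to show that its nerve is homotopy discrete.
Without isotopies, one intersects neighborhoods.
With isotopies, each neighborhood is swept out by an isotopy of a fixed manifold,
and the intersection of two such neighborhoods need not be of this form.
The proof in \cite[Section 6.2]{GP26} therefore has two branches.
The first uses fiber products in the site.
The second introduces locally weakly cofiltered presheaves of categories, constructs local cones in the smooth site,
lifts them to a general site, and passes to stalks.

We instead discard the bordisms that cause the trouble.
Call a bordism \emph{boxed} if its ambient manifold contains a neighborhood of the core
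that is a product with the parameter space of the isotopy.
Products can be intersected, and locally every bordism is boxed.
The resulting proof differs from the original as follows.
\begin{itemize}
\item One argument covers both theorems and all sites.
\item It uses no fiber products in the site, so the lifting of admissibility structures in \cite[Section 4.1]{GP26} is not needed.
\item It uses neither local cones nor stalks.
The directedness argument takes place in an ordinary preorder, and the local argument concerns one bordism at a time.
\item It localizes in the family parameter as well as in the isotopy parameter.
This avoids a step in the proof of \cite[Proposition 6.2.4]{GP26} that fails as written (Example~\ref{ex:shear}).
\end{itemize}
All definitions are due to Grady and Pavlov.
So are the coproduct formula in Section~\ref{sec:second}
and the ideas of using directed systems of neighborhoods and of finding product neighborhoods by properness.
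What is new is the subpresheaf of boxed bordisms, which separates these last two ideas from each other.
Propositions \ref{prop:local} and~\ref{prop:bar} are standard homotopy theory, and we include their proofs.
From \cite{GP26} we take only the setting in which the theorem is stated, including its model categories.

To state the theorem, fix $d\ge0$ and a fibered geometric site $\cE$, with or without isotopies (Definition~\ref{def:site}).
Let $\V$ be the category of smooth simplicial sets in the first case and of simplicial sets in the second.
Let $\Field$ be the category of enriched $\V$-valued presheaves on~$\cE$, with objectwise weak equivalences,
and let $\Y\colon\cE\to\Field$ be the Yoneda embedding.
Let $\M$ be the model category of geometric symmetric monoidal $(\infty,d)$-categories (Definition~\ref{def:target}).

\begin{definition}[{\cite[Definitions 1.0.2 and 1.0.5]{GP26}}]
\label{def:axioms}
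A \emph{geometric bordism category} is a functor $B\colon\Field\to\M$ with the following properties.
\begin{enumerate}[label=(A\arabic*)]
\item $B$ is $\V$-enriched.
\item $B$ is homotopy cocontinuous:
it preserves weak equivalences, and the canonical map $\hocolim_j B(\cF_j)\to B(\hocolim_j\cF_j)$ is a weak equivalence for every small diagram.
\item There is an enriched natural weak equivalence $\varepsilon\colon B\Y\to\EBord_d$ in~$\M$,
where $\EBord_d$ is the functor of embedded bordisms (Definition~\ref{def:bord}).
\end{enumerate}
Let $\mathfrak B$ be the category of such pairs $(B,\varepsilon)$,
whose morphisms are the enriched natural weak equivalences that commute with~$\varepsilon$.
\end{definition}

\begin{theorem}[Grady--Pavlov; Theorem~\ref{thm:final} below]
\label{thm:main}
With or without isotopies, the functor $\Bord_d$ of Definition~\ref{def:bord} satisfies \textup{(A1)--(A3)},
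and the nerve of $\mathfrak B$ is contractible.
Thus a geometric bordism category exists and is unique up to a contractible choice.
\end{theorem}

\subsection{An overview of the proof}

Sections \ref{sec:homotopy}--\ref{sec:bordisms} recall the definitions and record two preliminary facts.
Axioms (A1) and (A2) are read off from a formula for the simplices of $\Bord_d$ (Section~\ref{sec:second}).
For (A3), let $X$ be the nerve of the category of bordisms embedded in a fixed family, and let $X^\bx$ be the nerve of the boxed ones.
Consider the square
\begin{equation}\label{eq:square}
\begin{CD}
X^\bx @>>> X\\
@VVV @VVV\\
\pi_0X^\bx @>>> \pi_0X.
\end{CD}
\end{equation}
The left map is an objectwise weak equivalence because boxes can be intersected.
The horizontal maps become isomorphisms after sheafification by the tube lemma.
Hence the right map is a weak equivalence, which is (A3).
Section~\ref{sec:third} gives the details.
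Uniqueness is the universal property of presheaves, which Section~\ref{sec:unique} spells out with a bar construction.

\subsection*{Prerequisites}

We use enriched model categories and Bousfield--Kan homotopy colimits, as in Hirschhorn \cite[Chapter 18]{Hirschhorn}.
We also use the fact that a nonempty downward directed preorder has a contractible nerve (Quillen \cite[Section 1]{Quillen}),
and one result of Pavlov stated in Notation~\ref{not:V}.

\section{Homotopy theory and higher categories}
\label{sec:homotopy}

In this section, we recall the target model category and show that local isomorphisms are weak equivalences in it.

\subsection{Enriching categories and model structures}

\begin{notation}
\label{not:V}
Let $\Cart$ be the small site of manifolds diffeomorphic to some $\RR^n$, with the topology generated by good open covers.
Put $\Lambda=\Cart$ in the case with isotopies and $\Lambda=\{\RR^0\}$ in the case without.
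Let $\V$ be the cartesian model category of simplicial presheaves on~$\Lambda$ whose cofibrations are the monomorphisms
and whose weak equivalences are created by a functor $\sing$ to simplicial sets.
Without isotopies, $\sing$ is the identity.
With isotopies, $(\sing K)_n=K(\Delta^n_e)_n$, where $\Delta^n_e=\{x\in\RR^{n+1}\mid\sum x_i=1\}$.

It follows from this formula that the weak equivalences of $\V$ include the objectwise ones
and are closed under coproducts, finite products, and diagonals of simplicial objects.
A representable presheaf $\Y_L$ is weakly equivalent to the point, since $L$ is smoothly contractible.
Pavlov \cite[Proposition 4.1]{Pavlov} proves that $\sing$ sends local isomorphisms of presheaves of sets on $\Cart$ to weak equivalences.
We need this only for covering sieves $R\subset\Y_L$.
\end{notation}

\begin{definition}[{\cite[Sections 2.3 and 3.1]{GP26}}]
\label{def:target}
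Let $\GCart$ be the site in Definition~\ref{def:site}, and let $\Gamma$ be the opposite of the category of finite pointed sets $\langle\ell\rangle=\{*,1,\dots,\ell\}$.
Put
$$\cT=\GCart\times\Gamma\times\Delta^{\times d}\times\Lambda,$$
and write its objects as $t=(U,\langle\ell\rangle,\bm,L)=(c,L)$.
Simplicial presheaves on $\cT$ are the same as $\V$-valued presheaves in the variable~$c$.
The model category $\M$ is the $\V$-enriched left Bousfield localization of the injective model structure on the latter
at the covering sieves of the Grothendieck topology of $\GCart$ and at the Segal, completeness, and globularity maps,
each multiplied externally by the representables in the other variables.
\end{definition}

We use two features of $\M$.
\begin{enumerate}[label=(M\arabic*)]
\item It is a $\V$-enriched model category in which every object is cofibrant, and its weak equivalences include the objectwise ones.
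Hence they are closed under products with objects of $\V$ and under homotopy colimits,
in particular under coproducts and diagonals.
\item Call a sieve on $t$ \emph{basic} if it consists of the morphisms whose $\GCart$-component lies in a given covering sieve on~$U$,
or of those whose $\Lambda$-component lies in a given covering sieve on~$L$.
Every basic sieve $R\subset\Y_t$ is a weak equivalence.
For the first kind this holds by (M1) and the choice of localization, and for the second by Notation~\ref{not:V}.
\end{enumerate}

\subsection{Local isomorphisms}

Give $\cT$ the Grothendieck topology generated by the basic sieves.
A subpresheaf $A\subset Z$ of a presheaf of sets is \emph{dense} if $z^{-1}A\subset\Y_t$ is a covering sieve for every $z\in Z(t)$.
The following is a form of Dugger--Hollander--Isaksen \cite[Proposition A.2]{DHI}.

\begin{proposition}
\label{prop:local}
A map of simplicial presheaves on $\cT$ that becomes an isomorphism after levelwise sheafification is a weak equivalence in~$\M$.
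\end{proposition}

\begin{proof}
An inclusion $A\subset Z$ of presheaves of sets is objectwise equivalent to the homotopy colimit of the sieves $z^{-1}A\subset\Y_t$
over the category of elements of~$Z$.
(The factorizations of a given element through representables form a category with an initial object.)
So by (M1), the inclusion is a weak equivalence whenever all these sieves are.

Call a sieve \emph{good} if all its pullbacks are weak equivalences.
Suppose that $R\subset\Y_t$ is good and that $R'\subset\Y_t$ pulls back to a good sieve along every morphism in~$R$.
By the previous paragraph, $R\cap R'\subset R$ and $R\cap R'\subset R'$ are weak equivalences, hence so is $R'\subset\Y_t$.
The same applies after any pullback, so $R'$ is good.
Thus the good sieves form a Grothendieck topology.
It contains the basic sieves, by (M2) and because they are stable under pullback.
Therefore dense inclusions are weak equivalences.

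A local isomorphism $u\colon A\to Z$ of presheaves of sets factors through its \v Cech nerve as $A\to\check C(u)\to u(A)\to Z$.
The outer maps are levelwise dense inclusions and the middle map is an objectwise weak equivalence.
Since a levelwise weak equivalence is a weak equivalence by (M1), so is~$u$.
The same remark gives the simplicial case.
\end{proof}

\section{Fibered geometric sites}
\label{sec:sites}

In this section, we recall the sites and show that their morphisms over a fixed base behave like inclusions of open subsets.

Let $\Emb$ be the following small category enriched in presheaves of sets on~$\Lambda$.
Its objects are the submersions $M\to U$ with $d$-dimensional fibers and $U\in\Cart$, realized as closed submanifolds of some $\RR^m\times U$.
By Whitney's theorem, every such submersion has a realization.
An $L$-family of morphisms from $M\to U$ to $M'\to U'$ consists of a smooth map $h\colon U\to U'$
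and a fiberwise open embedding $M\times L\to M'\times L$ over $h\times\id_L$.
Pullback of submersions makes $\Emb\to\Cart$ a split fibration.
For any enriched category $\cE$, we write $\cE_L$ for the category whose morphisms are the $L$-families.

\begin{definition}[{\cite[Section 4.2]{GP26}}]
\label{def:site}
A \emph{fibered geometric site} consists of a small category $\GCart$, a small category $\cE$ enriched in presheaves of sets on~$\Lambda$,
an enriched functor $\flat\colon\cE\to\GCart$,
and \emph{reduction} functors $\cE\to\Emb$ (enriched) and $\GCart\to\Cart$ that commute with the projections to the bases.
These satisfy the following conditions.
\begin{enumerate}[label=(S\arabic*)]
\item Open embeddings in $\Cart$ have cartesian lifts to $\GCart$, which are called \emph{admissible}.
Morphisms of $\Emb_{\RR^0}$ over open embeddings have cartesian lifts to $\cE_{\RR^0}$.
\item Each $\flat\colon\cE_L\to\GCart$ is a split fibration.
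The splitting $f^*q\to q$ is natural in $L$ and is preserved by reduction.
\item For a morphism $\varphi$ of $\cE_L$, the morphism $\flat\varphi$ is admissible
if and only if $\varphi$ is cartesian for the reduction functor and lies over an open embedding in $\Cart$.
\end{enumerate}
The topology on $\GCart$ is generated by the admissible lifts of good open covers.
\end{definition}

We denote the reduction of an object $p$ over $U$ by $|p|\to|U|$, and that of $\varphi\in\cE_L(p,p')$ by $|\varphi|\colon|p|\times L\to|p'|\times L$.
Call $\varphi$ \emph{vertical} if $\flat\varphi$ is an identity.
Then $|\varphi|$ is an open embedding, whose image we denote by $\im\varphi$.

\begin{proposition}
\label{prop:open}
Fix $r\in\cE$ and $L\in\Lambda$.
\begin{enumerate}[(a)]
\item Let $\rho\colon p\to r$ and $\rho'\colon p'\to r$ be vertical morphisms in $\cE_L$.
A morphism $\varphi$ with $\rho'\varphi=\rho$ exists if and only if $\im\rho\subset\im\rho'$, and it is then unique and vertical.
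\item For every open $O\subset|r|$, some vertical morphism into $r$ in $\cE_L$ has image $O\times L$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) is clear in $\Emb_L$.
It transfers to $\cE_L$ because $\rho'$ is cartesian for the reduction functor, by (S3).

For (b), use (S1) to lift the inclusion of $O$, which lies over the identity of the base, to a cartesian morphism $a$ into~$r$.
By (S3), $\flat a$ is a cartesian lift of an identity, hence is invertible.
Precompose $a$ with the $\flat$-cartesian lift of $(\flat a)^{-1}$, which is an isomorphism.
The result is vertical with image $O$, and we take the constant $L$-family on it.
\end{proof}

\section{Geometric bordism categories}
\label{sec:bordisms}

In this section, we recall the construction of $\Bord_d$ and $\EBord_d$.

\subsection{Cut grids}

\begin{definition}[{\cite[Section 5.2]{GP26}}]
Let $M\to S$ be a submersion with $d$-dimensional fibers.
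A \emph{cut} is the partition $(C_<,C_=,C_>)$ of $M$ by the sign of a smooth function whose values near $0$ are fiberwise regular.
Cuts are ordered by inclusion of the sets~$C_<$.
A \emph{grid} $C$ of shape $(\langle\ell\rangle,\bm)$ consists of a locally constant map $C^\otimes\colon M\to\langle\ell\rangle$
and chains of cuts $C^i_0\le\dots\le C^i_{m_i}$ for $1\le i\le d$.
Its \emph{core} is the closed set
$$\core C=\{C^\otimes\ne*\}\cap\bigcap_{i=1}^d\bigl(C^i_{\ge0}\cap C^i_{\le m_i}\bigr).$$
Two conditions are imposed.
\emph{Transversality}: any selection of cuts from distinct chains is defined by the components of a map to a Euclidean space whose values near $0$ are fiberwise regular.
\emph{Globularity}: if the $i$th chain is replaced by any one of its cuts,
then near the core of the result, all cuts in the $i'$th chain coincide, for each $i'>i$.
The grid is \emph{compact} if $\core C\to S$ is proper.
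\end{definition}

In \cite{GP26}, compactness is required of every region between cuts.
These regions are closed subsets of the core, so the two conditions agree.
We use only the following immediate properties of grids.
\begin{enumerate}[label=(G\arabic*)]
\item Grids pull back along fiberwise open embeddings, and the core of a pullback is the preimage of the core.
\item Morphisms of $\Gamma\times\Delta^{\times d}$ act on grids by relabeling components and by omitting or repeating cuts.
This action commutes with pullback and replaces the core by a closed subset of it.
\end{enumerate}

\subsection{Categories of bordisms}

For $t=(U,\langle\ell\rangle,\bm,L)$, let $\cI(t)$ be the following category.
An object is a pair $(p,C)$, where $p\in\cE$ lies over $U$ and $C$ is a compact grid of shape $(\langle\ell\rangle,\bm)$ on $|p|\times L\to|U|\times L$.
A morphism $(p,C)\to(p',C')$ is a vertical $\varphi\in\cE_L(p,p')$ with $|\varphi|^*C'=C$ and $\core C'\subset\im\varphi$.
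By (G1), such a morphism maps $\core C$ onto $\core C'$, so morphisms compose.

These categories form a presheaf on~$\cT$.
The variables $U$ and $L$ act by base change, using the splitting in (S2), and the other variables act by (G2).
Compactness is preserved because proper maps are stable under base change and under restriction to closed subsets.
The condition $\core C'\subset\im\varphi$ is preserved by taking preimages and by shrinking the core.

\begin{definition}[{\cite[Sections 5.3 and 6.2]{GP26}}]
\label{def:bord}
Fix $\cF\in\Field$.
For $t\in\cT$ and $k\ge0$, consider the category of triples $(p,C,\sigma)$ with $(p,C)\in\cI(t)$ and $\sigma\in\cF(p)(L)_k$.
Its morphisms are the morphisms $\varphi$ of $\cI(t)$ with $\varphi^*\sigma'=\sigma$.
As $k$ varies, the nerves of these categories form a bisimplicial set, and $\Bord_d^\cF(t)$ is its diagonal.

For $q\in\cE$, put $\EBord_d^q(t)=\pi_0\bigl(\Bord_d^{\Y_q}(t)\bigr)$, and let
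$$e^q\colon\Bord_d^{\Y_q}\to\EBord_d^q$$
be the quotient map.
\end{definition}

\section{Verification of the axioms}

In this section, we prove Theorem~\ref{thm:main}.

\subsection{Proof of the first and second axioms}
\label{sec:second}

\begin{proposition}
\label{prop:second}
The functor $\Bord_d$ satisfies \textup{(A1)} and \textup{(A2)}.
\end{proposition}

\begin{proof}
Fix $c=(U,\langle\ell\rangle,\bm)$.
For $p$ over $U$, let $A_k(p)$ be the presheaf on $\Lambda$ that sends $L$ to the set of chains of $k$ morphisms in $\cI(c,L)$
ending at an object of the form $(p,C)$.
In a chain of triples, the last field $\sigma$ determines the others, so
\begin{equation}\label{eq:formula}
\Bord_d^\cF(c)=\diag\Bigl([k]\mapsto\coprod_p A_k(p)\times\cF(p)\Bigr)\quad\text{in }\V.
\end{equation}
The right side commutes with colimits in $\cF$ and with products by objects of~$\V$.
Hence $\Bord_d$ is enriched and preserves Bousfield--Kan homotopy colimits up to isomorphism.
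It preserves weak equivalences, because those of $\V$ are closed under products, coproducts, and diagonals.
\end{proof}

\subsection{Proof of the third axiom}
\label{sec:third}

Fix $q\in\cE$.
Since $\Y_q$ is simplicially discrete, $\Bord_d^{\Y_q}(t)$ is the nerve of the category $\cD(t)$
of triples $x=(p,C,\sigma)$ with $\sigma\in\cE_L(p,q)$.
Put $f_x=\flat\sigma$.
By (S2), $\sigma$ factors uniquely as a vertical morphism $\rho_x\colon p\to f_x^*q$ followed by $f_x^*q\to q$.
Let
$$W_x=\im\rho_x\subset|f_x^*q|\times L,$$
let $C_x$ be the grid $C$ transported to $W_x$, and let $K_x=\core C_x$.

A vertical $\varphi$ satisfies $\sigma_y\varphi=\sigma_x$ if and only if $f_x=f_y$ and $\rho_y\varphi=\rho_x$.
Thus Proposition~\ref{prop:open}(a) shows that $\cD(t)$ is a preorder, in which
\begin{equation}\label{eq:order}
x\le y\quad\Longleftrightarrow\quad f_x=f_y,\qquad K_y\subset W_x\subset W_y,\qquad C_x=C_y|_{W_x}.
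\end{equation}
In particular, $x\le y$ implies $K_x=K_y$.

\begin{definition}
A \emph{box} for $x\in\cD(t)$ is an open subset $O\subset|f_x^*q|$ such that
$$K_x\subset O\times L\subset W_x.$$
We say that $x$ is \emph{boxed} if it has a box.
Let $\cD^\bx(t)\subset\cD(t)$ be the full subcategory of boxed objects.
\end{definition}

A structure map of $\cD$ replaces $W_x$ by its preimage under a base change in $U$ and $L$, and replaces $K_x$ by a subset of its preimage.
The preimage of a box is therefore a box, and $\cD^\bx$ is a subpresheaf of~$\cD$.

\begin{proposition}
\label{prop:discrete}
For every $t\in\cT$, the map $\cN\cD^\bx(t)\to\pi_0\cN\cD^\bx(t)$ is a weak equivalence of simplicial sets.
\end{proposition}

\begin{proof}
Suppose that $z\le y$ and $z'\le y$ in $\cD^\bx(t)$, and choose boxes $O$ for $z$ and $O'$ for~$z'$.
The three objects have the same core, so $W=(O\cap O')\times L$ contains it.
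By Proposition~\ref{prop:open}(b), $W$ is the image of a vertical morphism into $f_y^*q$.
Give its domain the pullback of $C_y$, which is compact because its core is still~$K_y$.
This defines a boxed object, and it lies below both $z$ and $z'$ by \eqref{eq:order}.

It follows that having a common lower bound is a transitive relation on $\cD^\bx(t)$.
So any two objects in the same component have a common lower bound.
Each component is thus downward directed, and its nerve is contractible.
\end{proof}

\begin{proposition}
\label{prop:dense}
Every $x\in\cD(t)$ becomes boxed on a covering sieve of~$t$.
\end{proposition}

\begin{proof}
Write $\pi\colon N\to|U|$ for the reduction of $f_x^*q$.
Choose a good cover of $|U|$ by relatively compact open sets, and fix one of its members $P$ and a point $l\in L$.
The set
$$K=K_x\cap\bigl(\pi^{-1}(\overline P)\times L\bigr)$$
is proper over $\overline P\times L$, hence over~$L$.
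Its fiber over $l$ is therefore compact.
By the tube lemma, this fiber lies in an open product $O\times L'\subset W_x$ with $l\in L'$.
The image of $K\setminus(O\times L)$ in $L$ is closed and does not contain~$l$.
After removing this image from $L'$, we have
$$K\cap(N\times L')\subset O\times L'\subset W_x.$$
Thus $O\cap\pi^{-1}(P)$ is a box for the restriction of $x$ to $P$ and any cartesian open subset of~$L'$.
For each $P$, the sets $L'$ cover $L$ and are refined by a good cover.
So $x$ becomes boxed after covering first $U$ and then~$L$.
\end{proof}

\begin{theorem}
\label{thm:third}
For every $q\in\cE$, the map $e^q$ is a weak equivalence in~$\M$.
Hence $\Bord_d$ satisfies \textup{(A3)}.
\end{theorem}

\begin{proof}
Consider the square \eqref{eq:square} with $X=\cN\cD$ and $X^\bx=\cN\cD^\bx$.
Its right map is~$e^q$.
Its left map is a weak equivalence by Proposition~\ref{prop:discrete}.
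A simplex of $X$ has finitely many vertices, so Proposition~\ref{prop:dense} shows that $X^\bx\subset X$ is levelwise dense.
The top map thus becomes an isomorphism after sheafification.
So does the bottom map, because $\pi_0$ is a coequalizer and sheafification preserves coequalizers.
By Proposition~\ref{prop:local} and the two-out-of-three property, $e^q$ is a weak equivalence.

Finally, $\pi_0$ preserves products and the mapping objects of $\cE$ are simplicially discrete.
Therefore $\EBord_d$ is an enriched functor and $e$ is an enriched natural transformation.
\end{proof}

\begin{remark}
Without isotopies, $W_x$ is itself a box.
Then $\cD^\bx=\cD$, and Proposition~\ref{prop:discrete} alone shows that $e^q$ is an objectwise weak equivalence.

Grady and Pavlov allow a second description of embedded bordisms in (A3) \cite[Proposition 6.2.5]{GP26},
which identifies two objects of $\cD(t)$ when they have a common lower bound locally on~$L$.
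The resulting presheaf is a quotient of $\EBord_d^q$ with the same sheafification,
so by Proposition~\ref{prop:local} the axiom holds for it too.
Since only (G1) and (G2) were used, the proof also applies to their uple bordism categories, in which globularity is dropped.
\end{remark}

\begin{example}
\label{ex:shear}
In Proposition~\ref{prop:dense}, it is not enough to cover~$L$.
Take $\cE=\Emb$, $d=1$, $U=L=\RR$, and let $q$ be the projection $\RR\times U\to U$.
Embed $(-1,1)\times U$, with the single cut $s=0$ and $C^\otimes=1$, by the isotopy $(s,u,l)\mapsto(s+ul,u,l)$.
Then
$$K_x=\{s=ul\},\qquad W_x=\{|s-ul|<1\}.$$
A box over $U$ and an interval containing two points $l\ne l'$ would force $|ul-ul'|<1$ for all $u\in\RR$, which is impossible.

The proof of \cite[Proposition 6.2.4]{GP26} chooses such a product neighborhood after shrinking only~$L$, so that step needs a correction.
That proposition asserts, in the case with isotopies, that $e^q$ is a weak equivalence for each fixed~$U$.
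We neither prove nor use this assertion.
The axiom, and with it the main theorem, asks for a weak equivalence in~$\M$.
\end{example}

\subsection{Proof of uniqueness}
\label{sec:unique}

It remains to see that a homotopy cocontinuous functor is determined by its values on representables.
This is the universal property of presheaves (compare Dugger \cite{Dugger}),
and we derive it from the enriched bar construction (see Shulman \cite{Shulman}).
For an enriched functor $G\colon\cE\to\M$ and $\cF\in\Field$, put
$$\widehat G(\cF)=\diag\Bigl([n]\mapsto\coprod_{p_0,\dots,p_n}G(p_0)\times\cE(p_0,p_1)\times\dots\times\cE(p_{n-1},p_n)\times\cF(p_n)\Bigr).$$
The action of $\cE$ on $G$ gives an augmentation $\eta_G\colon\widehat G\Y\to G$.
For an enriched functor $B\colon\Field\to\M$, the Yoneda isomorphism $\cF(p)\cong\Map(\Y_p,\cF)$
gives an augmentation $\alpha_B\colon\widehat{B\Y}\to B$, and $\alpha_B\Y=\eta_{B\Y}$.
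Both are enriched transformations, natural in $G$ and $B$ respectively.

\begin{proposition}
\label{prop:bar}
The functor $\widehat G$ satisfies \textup{(A1)} and \textup{(A2)}, the assignment $G\mapsto\widehat G$ preserves weak equivalences, and $\eta_G$ is a weak equivalence.
If $B$ satisfies \textup{(A1)} and \textup{(A2)}, then $\alpha_B$ is a weak equivalence.
\end{proposition}

\begin{proof}
Evaluated at $c$, the functor $\widehat G$ has the form \eqref{eq:formula}, so the proof of Proposition~\ref{prop:second} applies to it.
The second claim follows from (M1).
For $\cF=\Y_q$, inserting $\id_q$ gives an extra degeneracy, which proves the third.

The class of $\cF$ at which $\alpha_B$ is a weak equivalence contains the representables
and is closed under weak equivalences and homotopy colimits.
It contains $K\times\Y_p$ for every $K\in\V$,
since $K$ is built by homotopy colimits from the objects $\Y_L$, each of which is weakly equivalent to the point.
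It therefore contains $\widehat{\Y}(\cF)$, defined by the displayed formula with $G=\Y$.
The augmentation $\widehat{\Y}(\cF)\to\cF$ has an extra degeneracy at each object of~$\cE$, so the class contains every~$\cF$.
\end{proof}

\begin{theorem}
\label{thm:final}
The pair $(\Bord_d,e)$ is an object of $\mathfrak B$, and the nerve of $\mathfrak B$, formed in a larger universe, is contractible.
\end{theorem}

\begin{proof}
The first claim is Proposition~\ref{prop:second} together with Theorem~\ref{thm:third}.
By Proposition~\ref{prop:bar}, we have morphisms in $\mathfrak B$, natural in $(B,\varepsilon)$,
$$(B,\varepsilon)\xleftarrow{\ \alpha_B\ }\bigl(\widehat{B\Y},\ \varepsilon\circ\eta_{B\Y}\bigr)
\xrightarrow{\ \widehat\varepsilon\ }\bigl(\widehat{\EBord_d},\ \eta_{\EBord_d}\bigr).$$
They connect the identity functor of $\mathfrak B$ to a constant functor, so the nerve is contractible.
\end{proof}

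\begin{remark}
The conclusion is the same if (A3) is taken to allow zigzags of weak equivalences.
Indeed, Proposition~\ref{prop:bar} shows that $B\mapsto B\Y$ and $G\mapsto\widehat G$
induce inverse homotopy equivalences between the nerves of the respective categories of weak equivalences.
The homotopy fiber of $B\mapsto B\Y$ over $\EBord_d$ is therefore contractible.
\end{remark}

\end{document}
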